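\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[Infinite generalized Sidon sequences]{Improved bounds on the density of infinite $B_h[g]$ sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $h\ge2$ we construct infinite $B_h[g]$ sequences with at least $x^{1/h-\e}$ elements up to $x$, where $g\le\exp((\log\frac1\e)^{1/2+o(1)})$. The probabilistic method of Erd\H os and R\'enyi and its refinements need $g$ of order $1/\e$. The construction uses moment curves over finite fields, together with a way of writing integers as short sums of very smooth numbers.
\end{abstract}

\maketitle

\section{Introduction}

Take a set $A$ of positive integers such that no integer has more than $g$ representations $a_1+\dots+a_h$ with $a_1\le\dots\le a_h$ in $A$. How large can such a \emph{$B_h[g]$ set} be? The question goes back to Sidon. For subsets of $\{1,\dots,N\}$ the answer has order $N^{1/h}$, and what is at stake is the constant. When $h=2$ and $g$ is large, Cilleruelo, Ruzsa and Vinuesa \cite{CRV} expressed this constant through the least possible supremum of an autoconvolution, the quantity estimated by Matolcsi and Vinuesa \cite{MV}. For infinite sets, which have to be large in all intervals $[1,x]$ at once, even the exponent is unknown.

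\medskip

Writing $A(x)=|A\cap[1,x]|$, we study the defect
$$\e_h(g)=\frac1h-\sup_A\ \liminf_{x\to\infty}\frac{\log A(x)}{\log x},$$
where $A$ runs over the infinite $B_h[g]$ sets. Counting sums shows that $\e_h(g)\ge0$, and Erd\H os conjectured that $\e_h(1)=0$.

\medskip

Erd\H os and R\'enyi \cite{ER} proved in 1960 that $\e_2(g)\ll1/g$. For $h\ge3$ the first proof that $\e_h(g)\to0$ is due to Vu \cite{Vu}, and Cilleruelo, Kiss, Ruzsa and Vinuesa \cite{CKRV} obtained $\e_h(g)\ll_h1/g$. For large $g$ the best published bound we know of is Cilleruelo's \cite{Cgreedy},
$$\e_h(g)\le\frac{h-1}{h(hg+h-1)}.$$
For $g=1$ there are the better constructions of Ruzsa \cite{R} and Cilleruelo \cite{Cinf}, whose exponents do not approach $1/h$. The order $1/g$ is what one expects of a random sequence. If $A(x)\approx x^{1/h-\e}$, then $n$ has $g$ disjoint representations with probability about $n^{-gh\e}$, and this has to be summable.

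\medskip

We show that the true defect is smaller than every power of $1/g$, for every $h$. The construction occupies Section \ref{main}. It rests on a statement about partitions of integers into smooth numbers, which is derived in Section \ref{smooth} from a sum-product theorem of Bourgain. The outcome is
$$0\le\e_h(g)\le\exp\left(-(\log g)^{2-o(1)}\right)\qquad(g\to\infty).$$
We do not prove that $\e_h(g)=0$ for any fixed $g$, and we gain nothing for small $g$.

\section{Notation}\label{notation}

We fix $h\ge2$ and $0<\eta\le1$. Implied constants depend only on $h$ and $\eta$. The main parameter is an integer $b$, large in terms of $h$ and $\eta$, and we put
$$H=2^b,\qquad R=H^b=2^{b^2},\qquad Y=b^{1+\eta}.$$
We then fix a prime $p\ge h^R$, and finally an integer $u_0$ which is large in terms of all of these. We write $u_j=u_0H^j$ for $j\in\mathbb Z$.

\medskip

A positive integer is \emph{smooth} if it has no prime factor above $Y$. A \emph{partition} is a finite multiset of positive integers. A \emph{move} replaces some parts of a partition by other parts with the same sum $s$. It is allowed only if all the removed and inserted parts are divisible by an integer $e$ with $s\le4Ye$. Moves can be reversed, and they remain moves when all parts are multiplied by the same integer.

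\medskip

An \emph{algebra} is a vector space equipped with a multiplication which makes it a product of finite fields, called its \emph{factors}. Intervals $I=(a,c]$ consist of integers. We put $V(I)=\F_p^I$ and $E(I)=V(I)\otimes\F_p^h$, and vectors are extended by zero to larger intervals.

For $\omega\in\F_p$ and $0\le k<h$ let
$$e_k(\omega)=\left(\binom lk\omega^{l-k}\right)_{0\le l<h}\in\F_p^h,$$
the entries with $l<k$ being $0$. If $\omega_1,\omega_2,\dots$ are distinct and $n_1+n_2+\dots\le h$, then the vectors $e_k(\omega_i)$ with $k<n_i$ are linearly independent, by Hermite interpolation. For $v$ in an algebra of characteristic $p$ we define the moment curve
$$\gamma_\omega(v)=\sum_{k=1}^hv^k\otimes e_{h-k}(\omega).$$
The map $\gamma_\omega$ is injective.

\section{An improved lower bound}\label{main}

There are two ingredients. The first will be proved in Section \ref{smooth}.

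\begin{lemma}\label{counter}
There are partitions $\sigma(k)$ of the integers $1\le k\le H$, with $\sigma(H)=\{H\}$, having the following property. For $2\le k\le H$ one can pass from $\sigma(k-1)\cup\{1\}$ to $\sigma(k)$ in fewer than $H^4/2$ moves, and all partitions on the way, including the first and the last, have $O(\log^2b)$ parts.
\end{lemma}

The second says that sums of moment curves have few representations even when the curves come from unrelated multiplications.

\begin{lemma}\label{bezout}
Let $F$ be a finite field of characteristic $p$, let $V$ be an $F$-space of dimension $D$, and let $n\le h$. For $1\le i\le n$ let $V_i\subset V$ be a subspace with the structure of an algebra over $F$, and let $\omega_i\in\F_p$. Assume that $V_i$ and $V_j$ are the same algebra whenever $\omega_i=\omega_j$. Then for each $z$ the equation
$$\gamma_{\omega_1}(v_1)+\dots+\gamma_{\omega_n}(v_n)=z\qquad(v_i\in V_i)$$
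has at most $h^{hD}$ solutions.
\end{lemma}

\begin{proof}
This is a system of equations of degree at most $h$ in at most $hD$ variables over $F$. By B\'ezout's inequality it suffices to show that it has finitely many solutions over $\overline F$.

Otherwise the solutions contain an irreducible affine curve, on which some coordinate has a pole at a place at infinity. This place gives a non-archimedean absolute value on the function field $K$ of the curve, trivial on $\overline F$. We obtain a solution over $K$ with $\max|v_i|>1$. Here vectors carry the maximum norm, which is the same for all bases defined over $\overline F$.

Group the summands according to the value of $\omega_i$. For a group with value $\omega$ and $m$ members, let $\rho=\max|v_i|$ and $S_k=\sum v_i^k$, both taken over the group. Split its contribution into
$$Z_\omega=\sum_{k>h-m}S_k\otimes e_{h-k}(\omega),\qquad Z'_\omega=\sum_{k\le h-m}S_k\otimes e_{h-k}(\omega).$$
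Over $\overline F$ the multiplication is coordinatewise in a suitable basis, so $|S_k|\le\rho^k$.

Suppose $\rho>1$. Take a coordinate in which $\rho$ is attained, divide the $m$ entries by a largest one, and pass to the residue field. We get $m$ elements, not all zero. Since $p>m$, Vandermonde's determinant shows that their power sums of orders $h-m+1,\dots,h$ do not all vanish. Hence
$$|Z_\omega|\ge\rho^{h-m+1}>\max(1,|Z'_\omega|).$$
If $\rho\le1$, then $|Z'_\omega|\le1$.

The vectors $e_k(\omega)$ occurring in the various $Z_\omega$ are linearly independent. Therefore
$$\Big|\sum_\omega Z_\omega\Big|=\max_\omega|Z_\omega|>\Big|z-\sum_\omega Z'_\omega\Big|,$$
which contradicts the equation.
\end{proof}

The explicit construction in \cite[Section 2]{CKRV} takes integers whose digits, in a variable base, lie in finite $B_h[1]$ sets. Each digit multiplies $g$ by a constant, and more than $1/\e$ digits are needed, so $g$ is at least exponential in $1/\e$. We also work with digits, and ours are moment curves over fields. This use of power sums is classical, and for $h=2$ it originates in \cite{ET}. Several parabolas with few mutual representations appear in \cite{Rbasis, CRV}.

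\medskip

Two changes give the improvement. First, as the integers grow we keep rearranging the fields by moves, so that a few fields suffice for almost any total size. Two arrangements which differ by one move are compared through Lemma \ref{bezout}. Second, each digit shifts all later digits by a random amount. This deals with arrangements which are further apart.

\begin{theorem}\label{thm}
Let $h\ge2$ and $\eta>0$. There is a constant $C=C(h,\eta)$ such that for every $0<\e\le1/2$ there is a $B_h[g]$ set $A$ with
$$g\le\exp\left(C\left(\log\tfrac1\e\right)^{1/2+\eta}\right)\qquad\text{and}\qquad A(x)\ge x^{1/h-\e}$$
for all sufficiently large $x$.
\end{theorem}

\begin{proof}
We may assume $\eta\le1$. We will obtain $g=\exp(O(b^{1+\eta}))$ and $\e=1/R=2^{-b^2}$ for all large $b$, which implies the theorem.

\medskip

\emph{The algebras.} A \emph{block} of scale $j\ge0$ is an interval $((i-1)u_j,iu_j]$ with $i\ge1$. It is \emph{active} if $j\ge1$ and $i\le R$. An active block is the union of $H$ blocks of scale $j-1$, its \emph{children}. A child which is not active is called a \emph{cell}.

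The cells partition the positive integers. Those of scale $0$ fill $(0,HRu_0]$, and those of scale $j\ge1$ fill $(Ru_j,HRu_j]$. The right endpoints of cells are called \emph{levels}. The lengths of the cells do not decrease, and the cell ending at $t$ has length at least $t/(HR)$.

We describe a process in time. At time $t$, for $t$ a level, it yields a partition of $(0,t]$ into intervals called \emph{segments}, and an algebra structure on $V(I)$ for each segment $I$.

A cell $I$ appears as a segment at the time equal to its right endpoint, and $V(I)$ is made into a field. Now let $(a,a+Hu]$ be an active block of scale $j$, so that $u=u_{j-1}$, and let $I_1,\dots,I_H$ be its children. For each $k=2,\dots,H$ the following \emph{events of scale $j$} take place between the times $a+(k+4)u$ and $a+(k+5)u$.

The first event \emph{joins} the segments $I_1\cup\dots\cup I_{k-1}$ and $I_k$ into one segment, which carries the product algebra. The degrees of its factors over $\F_p$ form the partition $u\,(\sigma(k-1)\cup\{1\})$. The other events carry out the moves of Lemma \ref{counter}, one each, and lead to the degrees $u\,\sigma(k)$.

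A move is carried out as follows. The factors to be removed all contain a copy of $F=\F_{p^e}$, with $e$ as in the definition of a move. Their product is thus an $F$-space of dimension at most $4Y$. We split it into $F$-subspaces of the required sizes, and make each of them an extension field of $F$ without changing the multiplication by scalars from $F$.

The events are put at distinct odd multiples of $u_{j-5}$, of which $H^4/2$ are available. A block of scale $j$ ending at $c$ has become a single field by the time $c+5u_{j-1}\le c+u_j$. In particular each child is a field before it is used, and the process is well defined.

Call the endpoints of segments \emph{boundaries}. A boundary is $0$ or a level, and once erased by a join it does not come back. We need three properties.

\begin{itemize}
\item[(P1)] A level $c$ divisible by $u_j$ is a boundary at all levels $t$ with $c\le t\le c+5u_j$.
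\item[(P2)] If $u_j$ divides $c$, no event of scale at most $j$ affects $(0,c]$ after the time $c+u_j$. Distinct events of scale greater than $j$ happen at distinct multiples of $u_{j-4}$.
\item[(P3)] At level $t$ there are at most $6$ segments with length in $[u_j,u_{j+1})$, and they end in $(t-6u_j,t]$. Altogether there are $O(b)$ segments and $O(b\log^2b)$ factors.
\end{itemize}

For (P1), the join which erases $c$ belongs to a block having $c$ in its interior. This block has scale greater than $j$, and the join comes later than $c+5u_j$. The first part of (P2) was noted above. The second holds because blocks of the same scale use disjoint periods of time, and $H$ is even.

A segment as in (P3) is either a child $I_k$ or a union $I_1\cup\dots\cup I_k$ with $k<H$, inside an active block of scale $j+1$. It ends at a multiple $c\le HRu_j$ of $u_j$, and is joined to another segment before the time $c+6u_j$. Such segments therefore exist only if $u_j\le t\le(HR+6)u_j$, which leaves $O(b)$ values of $j$. Each segment has $O(\log^2b)$ factors by Lemma \ref{counter}.

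\medskip

\emph{The sets.} If $t$ is the $m$-th level, let $\omega_t$ be $m$ modulo $p$. There are at most $HR$ cells of each scale, so
\begin{equation}\label{distinct}
\omega_t\ne\omega_{t'}\quad\text{for all levels with}\quad t'<t\le H^{2h+1}t'.
\end{equation}
We write $\gamma_t$ for the map $\gamma_{\omega_t}$ formed with the algebras of time $t$.

For every level $t$ and every segment $I=(a,c]$ at that level, take a function $\Phi_{t,I}:V(I)\to E((c,t])$. All values of all these functions are chosen independently and uniformly at random. Define
$$A_t=\Big\{\sum_I\big(\gamma_t(v_I)+\Phi_{t,I}(v_I)\big):\ v_I\in V(I)\Big\}\subset E((0,t]),$$
where $I$ runs over the segments at level $t$. The $v_I$ can be read off from left to right, so $|A_t|=p^t$.

Let $\bt=(t_1\ge\dots\ge t_n)$ be levels, with $1\le n\le h$. A \emph{cut} is a boundary at level $t_1$. It does not lie in the interior of a segment of any level $t_i$. For cuts $a\le d$ and $z\in E((a,d])$ consider the equation
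\begin{equation}\label{system}
\sum_{i=1}^n\sum_I\big(\gamma_{t_i}(v_{i,I})+\Phi_{t_i,I}(v_{i,I})\big)=z\qquad\text{on }(a,d].
\end{equation}
Here $I$ runs over the segments of level $t_i$ contained in $(a,d]$, the unknowns are the $v_{i,I}\in V(I)$, and only the coordinates in $(a,d]$ are compared.

Let $N(\bt;a,d)$ be the maximum over $z$ of the number of solutions. The unknowns to the left of a cut only translate the equation to the right of it. Hence
\begin{equation}\label{submult}
N(\bt;a,d)\le N(\bt;a,c)\,N(\bt;c,d)\qquad\text{for cuts }a\le c\le d.
\end{equation}
Our aim is to choose the functions $\Phi$ so that
\begin{equation}\label{aim}
N(\bt;a,t_1)\le\exp(O(b^{1+\eta}))\qquad\text{for all $\bt$ and all cuts $a$.}
\end{equation}

\medskip

\emph{The common part of the levels.} Put $\Delta=t_1-t_n$. If $\Delta=0$, let $c=t_1$.

If $\Delta>0$, define $r\ge0$ by $u_r\le\Delta<u_{r+1}$, and put $U=u_{r+5}$. The cell ending at $t_1$ has length $\ell\le\Delta$, so all cells in $(0,t_1]$ have length at most $u_r$. Let $c$ be the largest positive multiple of $U$ not exceeding $t_n-U$, or $0$ if there is none. Then
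\begin{equation}\label{local}
t_1-c\le3U,
\end{equation}
and $c$ is a cut by (P1).

In both cases we claim that, whatever the functions $\Phi$ are,
\begin{equation}\label{common}
N(\bt;a,c)\le M\quad\text{for all cuts }a\le c,\qquad\text{where }M=\exp(O(b^{1+\eta})).
\end{equation}
We may assume $c>0$. Then $t_1<2t_n$, so \eqref{distinct} applies. By (P2) at most one event in the period $(t_n,t_1]$ affects $(0,c]$.

We solve \eqref{system} from left to right along the segments of level $t_n$. On each of them the contribution of the functions $\Phi$ is already known, and the equation splits according to the factors. A factor shared by all the levels admits at most $h^h$ solutions, by Lemma \ref{bezout} with $F$ equal to that factor. A join changes no factor. The factors changed by a move together admit at most $h^{4hY}$ solutions, by Lemma \ref{bezout} with $F=\F_{p^e}$. Now (P3) gives \eqref{common}.

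\medskip

\emph{The remaining part.} Suppose $\Delta>0$. The $h$ open intervals $(u_{l-1},u_{l+1})$ with $l=r-1,r-3,\dots,r-2h+1$ are disjoint, so we can fix one which contains none of the differences $t_1-t_i$. Call $i$ \emph{recent} if $t_1-t_i\le u_{l-1}$, and \emph{old} if $t_1-t_i\ge u_{l+1}$. Thus $1$ is recent and $n$ is old.

Put $\theta=\max(u_l,\ell)$, and let $d$ be the multiple of $\theta$ with $\theta\le t_1-d<2\theta$. It is a cut by (P1). We have
\begin{equation}\label{theta}
\theta\ge\frac U{H^{2h+4}},\qquad t_i\ge t_1-\frac\theta H\ \ (i\text{ recent}),\qquad t_i\le d\ \ (i\text{ old}).
\end{equation}
For the last inequality in the case $\theta=\ell$, note that $d$ is then the level preceding $t_1$.

Let $a$ be a cut with $c\le a<d$. The \emph{head} of a solution of \eqref{system} on $(a,t_1]$ is the list of those $v_{i,I}$ for which $i$ is recent and $I\subset(a,d]$.

\begin{lemma}\label{heads}
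The functions $\Phi$ can be chosen so that, for all such $\bt$ and $a$ and all $z\in E((a,t_1])$, the solutions of \eqref{system} on $(a,t_1]$ have at most $H^{O(1)}$ different heads.
\end{lemma}

\begin{proof}
Fix $\bt$ and $a$. Twice we will select solutions in such a way that each involves a new random value. This is a variant of the use of disjoint representations in \cite{Vu, CKRV}.

We first show that, with probability at least $1-p^{-U}$,
\begin{equation}\label{list}
N(\bt;a,d)\le p^{\theta/4}.
\end{equation}
Enumerate the $S=O(b)$ functions $\Phi_{t,I}$ occurring in the equation on $(a,d]$. Let $N_s$ be the maximal number of solutions when the first $s$ of them are kept and the others are replaced by $0$.

To bound $N_0$, fix the unknowns of the summands with $t_i\le\theta/(16h)$. This can be done in at most $p^{\theta/16}$ ways. Since $\Delta<H^{2h}\theta$, the other levels are covered by \eqref{distinct}. Lemma \ref{bezout} with $F=\F_p$, together with \eqref{local}, \eqref{theta} and $p\ge h^R$, gives
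$$N_0\le p^{\theta/16}h^{3hU}\le p^{\theta/8}.$$

Now condition on the first $s-1$ functions. Let $\Phi=\Phi_{t,I}$ be the next one, restricted to the coordinates in $(a,d]$, and fix $z$. Let $\xi$ stand for the tuple of the unknowns $v_{i,I}$ with $t_i=t$, and let $\Phi(\xi)$ be the sum of the values of $\Phi$ at its entries.

Let $\nu(\xi,w)$ be the number of solutions with prescribed $\xi$ of the equation with $s-1$ functions and right hand side $z-w$. Then $\sum_\xi\nu(\xi,w)\le N_{s-1}$ for every $w$. The equation with $s$ functions has $Z=\sum_\xi\nu(\xi,\Phi(\xi))$ solutions.

Put $m=U^2$ and $K=(hm)^h$, and consider
$$X=\sum\ \prod_{k=1}^m\nu(\xi_k,\Phi(\xi_k)),$$
summed over the sequences $\xi_1,\dots,\xi_m$ in which each tuple has an entry absent from the earlier ones. In such a sequence the $\Phi(\xi_k)$ are independent and uniform, because $p>h$. So the expectation of $X$ is at most $N_{s-1}^m$.

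At each step of building a sequence at most $K$ tuples are forbidden, and they contribute at most $KN_{s-1}$ to $Z$. Hence $Z\ge2KN_{s-1}$ implies $X\ge(KN_{s-1})^m$, which has probability at most $K^{-m}$. We sum over the at most $p^{3hU}$ values of $z$, and over $s$. With probability at least $1-Sp^{3hU}K^{-m}$ we get $N_S\le(2K)^Sp^{\theta/8}$. As $U\ge u_0$ is large, this proves \eqref{list}.

\medskip

Let $t_*$ be the smallest recent level. Condition on everything except the coordinates in $(d,t_*]$ of the functions $\Phi_{t_i,I}$ with $i$ recent and $I\subset(a,d]$. This fixes $N(\bt;a,d)$, and we assume that \eqref{list} holds. For a given $z$, the equation on $(a,d]$ leaves at most $p^{\theta/4}$ candidates for the head.

The old summands vanish beyond $d$. So a candidate can extend to a solution only if the restriction to $(d,t_*]$ of
\begin{equation}\label{shift}
\sum_{i\text{ recent}}\ \sum_{I\subset(a,d]}\Phi_{t_i,I}(v_{i,I})
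\end{equation}
lies in a certain fixed set. This set has at most $p^{(h-1)(t_1-d)}$ elements, one for each choice of the unknowns beyond $d$. By \eqref{theta} its density in $E((d,t_*])$ is at most $p^{-\theta+h\theta/H}\le p^{-3\theta/4}$.

A segment occurring in \eqref{shift} has length at most $3U$ and ends at least $\theta/2$ before its level. By (P3) and \eqref{theta}, a head therefore has at most $Q=O(1)$ entries. We regard an entry as a triple $(t_i,I,v_{i,I})$.

This time put $m=8hH^{2h+4}$. If more than $(Qm)^Q$ candidates extend, we can pick $m$ of them so that each has an entry absent from the earlier ones. For any such sequence of candidates, the $m$ vectors \eqref{shift} are independent and uniform on $(d,t_*]$. Hence the probability that this happens for some $z$ is at most
$$p^{3hU}\big(p^{\theta/4}p^{-3\theta/4}\big)^m\le p^{-U}.$$

It remains to sum over $\bt$ and $a$. For a given $r$ we have $t_1\le HR\ell\le HRu_r$, and there are at most $HR(r+1)$ levels in this range. The total probability of failure is thus at most
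$$\sum_{r\ge0}2h\,\big(HR(r+1)+1\big)^{h+1}p^{-u_{r+5}},$$
which is less than $1$ for large $u_0$.
\end{proof}

Fix functions as in Lemma \ref{heads}. Let $G_n$ be the supremum of $N(\bt;a,t_1)$ over all tuples of at most $n$ levels and all cuts $a$. Clearly $G_1=1$. Take a tuple of $n\ge2$ levels. If $\Delta=0$, then \eqref{common} applies, so let $\Delta>0$.

If $a\ge d$, only the recent summands occur, and $N(\bt;a,t_1)\le G_{n-1}$. Suppose $c\le a<d$. There are $H^{O(1)}$ possible heads. Given the head, the equation on $(d,t_1]$ involves only the recent summands, and determines them in at most $G_{n-1}$ ways. Once they are subtracted, the old summands are determined in at most $G_{n-1}$ ways. Finally, the case $a<c$ is reduced to $a=c$ by \eqref{submult} and \eqref{common}. Therefore
$$G_n\le M\,H^{O(1)}G_{n-1}^2,$$
and \eqref{aim} follows.

\medskip

\emph{Passing to the integers.} List the coordinates cell by cell: first the $h|I|$ coordinates of $E(I)$, and then one extra coordinate for the cell $I$. For an element of $A_t$, put $1$ in the extra coordinate of the cell ending at $t$, and $0$ in the other extra coordinates. Read the resulting entries, taken in $\{0,\dots,p-1\}$, as the digits of an integer in base $hp$, starting with the least significant one. Let $A$ be the set of all integers obtained in this way.

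There are no carries in a sum of $h$ elements of $A$. The sum therefore determines the levels of the summands, with multiplicities, as well as the sum of the corresponding vectors. So $A$ is a $B_h[g]$ set with $g=G_h=\exp(O(b^{1+\eta}))$.

There are $o(t)$ levels below $t$, so the $p^t$ elements coming from $A_t$ are smaller than $(hp)^{ht+o(t)}$. Large consecutive levels have ratio at most $1+1/R$, and $\log(hp)\le(1+1/R)\log p$. Hence
$$\liminf_{x\to\infty}\frac{\log A(x)}{\log x}\ge\frac1h\Big(1+\frac1R\Big)^{-2}>\frac1h-\frac1R,$$
which completes the proof.
\end{proof}

\bigskip

{\bf Remark.} The reason why randomness costs less than $1/\e$ here is \eqref{local}. After the common part has been solved algebraically, the union bound runs only over the last $3U$ positions. The number $U$ exceeds the distance between the levels by a factor of at most $H^5$, although that distance can be as small as $t_1/(HR)$.

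\medskip

{\bf Remark.} We do not expect this method to go beyond the exponent $1/2$ in Theorem \ref{thm}. If $k$ scales with ratio $H$ are in use, then $\e$ is about $H^{-k}$. Each scale multiplies $g$ by a constant, and Lemma \ref{heads} costs a power of $H$. Balancing the two gives $\log g\approx\sqrt{\log(1/\e)}$ at best. This is only a comment on the method, and we know of no positive lower bound for $\e_h(g)$.

\section{Sums of smooth numbers}\label{smooth}

It remains to prove Lemma \ref{counter}. Smooth numbers are the natural sizes for our fields, since a smooth part can be taken apart by moves, one prime factor at a time. So we need to write every $n\le H$ as a short sum of smooth numbers.

The circle method gives boundedly many summands with prime factors up to $(\log n)^C$, for a large constant $C$ \cite{DS}. We need $C=1+\eta$, but can afford more summands. We use the following theorem of Bourgain \cite{B}, a sharper version of which is proved in \cite{OSS}.

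\begin{theorem}\label{bourgain}
For all $\kappa>0$ and $C\ge1$ there are $m\ge1$, $\tau>0$ and $C'$ with the following property. Let $N\ge1$, and let $\mu$ be a probability measure on $[-1,1]$ which gives mass at most $C\rho^\kappa$ to every interval of length $\rho\ge1/N$. Then
$$\left|\int e^{2\pi i\xi x_1\cdots x_m}\,d\mu(x_1)\cdots d\mu(x_m)\right|\le C'|\xi|^{-\tau}\qquad(1\le|\xi|\le N).$$
\end{theorem}

The theorem is usually stated at a single scale. To get this form, apply it at the scale $1/|\xi|$ with the exponent $\kappa/2$. The step below from Fourier decay to an interval of sums is a discrete version of an argument in the introduction of \cite{OSS}.

\begin{lemma}\label{sums}
Every positive integer $n\le H$ is a sum of at most $W=O(\log b)$ smooth numbers.
\end{lemma}

\begin{proof}
For $2\le N\le H$ there are $\gg N^{\eta/3}$ odd smooth numbers up to $N$. Indeed, let $N$ be large, and put $z=(\log_2N)^{1+\eta}\le Y$ and $k=\lfloor\log N/\log z\rfloor$. The number of products of $k$ distinct odd primes up to $z$ is at least
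$$\big((\pi(z)-1)/k\big)^k=N^{\eta/(1+\eta)-o(1)}.$$

For a positive integer $a$, let $\langle a\rangle$ be the number of the form $a/2^j$ in $[1/2,1)$. For distinct odd $a\le N$ these numbers are at least $1/(2N)$ apart.

Put $N_i=2^{2^i}$ and let $N=N_k\le H$. Choose $a_0,\dots,a_k$ independently, with $a_i$ uniform among the odd smooth numbers up to $N_i$. Their product $a$ is smooth and at most $N^2$. Let $\mu$ be the distribution of $\langle a\rangle$.

Given an interval of length $\rho\in[1/N,1/2]$, take $i$ with $N_i\le1/\rho<N_i^2$, and fix all the factors except $a_i$. If $\langle a\rangle$ is to lie in the interval, then $\langle a_i\rangle$ must lie in one of two intervals of length at most $2\rho$. This leaves $O(1)$ values of $a_i$. The interval thus has mass $O(\rho^{\eta/6})$, and Theorem \ref{bourgain} applies, with $m$ and $\tau$ depending only on $\eta$.

Let $X$ be the sum of $s=\lceil3/\tau\rceil$ independent products, each of $m$ independent samples from $\mu$. The Fourier transform of its distribution is $O(|\xi|^{-3})$ for $1\le|\xi|\le N$. Rescale a fixed $C^\infty$ probability density supported in $[0,1]$ to $[0,N^{-1/2}]$, and convolve it with the distribution of $X$. We get a probability density $\psi$ on $[0,s+1]$.

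For $|\xi|>N$ we have $|\hat\psi(\xi)|\ll(\sqrt N/|\xi|)^6$. So $\int|\xi\hat\psi(\xi)|\,d\xi=O(1)$, and $\psi'$ is bounded. It follows that $\psi$ is positive on a closed interval $\Omega\subset[0,s+1]$ of length $2^{-w}$, for an integer $w=O(1)$. Each point of $\Omega$ equals $X_0+\vartheta$, where $X_0$ is a value of $X$ and $0\le\vartheta\le N^{-1/2}$.

Now let $n\le H$ be larger than a suitable constant. Let $P$ be the power of $2$ with $s+1\le n/P<2(s+1)$. Take the largest $N=N_k$ with $(2N^2)^m\le P$, so that $N\gg n^{1/(4m)}$. There is an integer $0\le l\ll1$ with $n/P-l2^{-w}\in\Omega$, and so
$$n=PX_0+l\cdot2^{-w}P+P\vartheta.$$
By the choice of $N$, the first term is a sum of $s$ smooth integers. The second is a sum of $l$ powers of $2$. Hence the third is a nonnegative integer, and it is at most $n^{1-1/(9m)}$.

We repeat the procedure with this remainder. After $O(\log b)$ rounds it is bounded, and we write it as a sum of ones.
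\end{proof}

\begin{proof}[Proof of Lemma \ref{counter}]
For $0\le k\le H$ fix a partition $\sigma(k)$ of $k$ into at most $W$ smooth parts, with $\sigma(0)$ empty and $\sigma(H)=\{H\}$. Call a partition \emph{short} if it has at most $W+1$ parts, all of them smooth.

Put $m_i=Y4^{2^i}$, so that $m_0=4Y$ and $m_{i+1}=m_i^2/Y$. We show that any two short partitions of an integer $n\le\min(m_i,H)$ are connected by at most $L_i$ moves, through partitions with at most $P_i$ parts, where
$$L_0=1,\qquad L_{i+1}=8\min(m_{i+1},H)\,L_i,\qquad P_i=O((i+1)W).$$
For $i=0$ a single move with $e=1$ will do. Assume the claim for $i$. Call one use of it a \emph{step}, allowing all the parts involved to be multiplied by a common integer.

Let $n\le\min(m_{i+1},H)$. Take a power of two $z$ with $m_i/2<z\le m_i$. For $k=k_1z+k_0\le n$ with $0\le k_0<z$, we have $k_1\le m_i$, and we put
$$\sigma^*(k)=z\,\sigma(k_1)\cup\sigma(k_0).$$
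For $k<n$, at most two steps lead from $\sigma^*(k)\cup\{1\}$ to $\sigma^*(k+1)$. If $k_0+1<z$, we turn $\sigma(k_0)\cup\{1\}$ into $\sigma(k_0+1)$. Otherwise we turn it into $\{z\}$, and then turn $z\,(\sigma(k_1)\cup\{1\})$ into $z\,\sigma(k_1+1)$.

A smooth number $a\le n$ can be written as $a=a_1a_2$ with $a_1,a_2\le m_i$. Indeed, if $a>m_i$, we multiply its prime factors together until we reach a divisor $a_2\in(m_i/Y,m_i]$. Starting from the part $a$, we can now split off ones, one at a time, keeping the rest in the form $a_2\,\sigma(k_1)\cup\sigma(k_0)$ with $k_1<a_1$ and $k_0<a_2$. Each one costs at most two steps: we first split off a part $a_2$ if necessary, and then the part $1$.

Given a short partition of $n$, we dissolve its parts in this way one after another. Every $1$ is added to $\sigma^*(k)$ as soon as it has been split off. After at most $4n$ steps we arrive at $\sigma^*(n)$. During each step only $O(W)$ parts are present apart from those it handles. Since moves are reversible, any two short partitions of $n$ are connected in at most $8n$ steps, and the claim follows for $i+1$.

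The least $i$ with $m_i\ge H$ is at most $\log_2b$. For this $i$ we have $P_i=O(\log^2b)$. Also $4^{2^{i-1}}\le m_{i-1}<H$, so
$$L_i\le(8Y)^i\,4^{2^i}H\le(8Y)^iH^3<H^4/2$$
for large $b$. Both $\sigma(k-1)\cup\{1\}$ and $\sigma(k)$ are short, and the lemma is proved.
\end{proof}

\end{document}
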